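\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Helly theorems for $k$-dimensional transversals\\ to balls and round convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a Helly theorem for $k$-flats meeting balls of arbitrary radii in $\R^d$, for every $0<k<d$. Suppose that no $(k-1)$-flat meets $k+1$ of the balls after their radii are doubled. If every $(k+1)(d-k)+1$ of the balls can be hit by a $k$-flat, then all of them can, and this number is optimal. The case $k=1$ is a classical theorem of Hadwiger and Gr\"unbaum. We also show that for $k\ge2$ there is no Helly number at all if the radii are not enlarged, even for unit balls. Thus Danzer's theorem on disjoint unit disks does not extend beyond lines. The positive result has versions for convex bodies of positive curvature and, in the case of hyperplanes, for arbitrary convex sets. For $k\le d-2$ it has colorful and fractional variants, and it fails for fat convex sets.
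\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-transversal} of a family of sets in $\R^d$ is a $k$-flat that meets each of its members. A class of finite families has \emph{Helly number} at most $h$ for $k$-transversals if a family in the class has a $k$-transversal whenever all its subfamilies of size at most $h$ have one. For convex sets and $k=0$, the Helly number is $d+1$. Vincensini~\cite{vincensini} raised the problem of finding analogs for $k>0$, and Santal\'o~\cite{santalo} observed that general convex sets have no Helly number. For $0<k<d-1$ even the fractional version fails~\cite{akmm}. Jung and P\'alv\"olgyi recovered the fractional version by restricting the shapes. Call a set \emph{$\rho$-fat} if it lies between two concentric balls whose radii have ratio at most $\rho$.

\begin{theorem}[Jung and P\'alv\"olgyi \cite{jp}]\label{thm:jp}
For all $d$, $\rho$ and $\alpha>0$ there is a $\beta>0$ for which the following is true. If an $\alpha$-fraction of the $(k+2)$-tuples in a finite family of $\rho$-fat convex sets in $\R^d$ have $k$-transversals, then a single $k$-flat meets a $\beta$-fraction of the family.
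\end{theorem}

We return to Vincensini's original question and ask for one $k$-flat that meets \emph{every} set. Already for disks in the plane this requires an assumption on the positions of the sets. For lines there are two classical assumptions that work. If $B$ is a ball, let $\lambda B$ be the concentric ball whose radius is $\lambda$ times as large, and for a family $\F$ of balls let $\lambda\F=\{\lambda B:B\in\F\}$. Balls are closed and have positive radius.

\begin{theorem}[Hadwiger \cite{hadwiger}, Gr\"unbaum \cite{grunbaum}]\label{thm:hg}
The families $\F$ of balls in $\R^d$ for which the members of $2\F$ are pairwise disjoint have Helly number at most $2d-1$ for line transversals.
\end{theorem}

Hadwiger obtained the bound $d^2$, and Gr\"unbaum lowered it to $2d-1$. If the balls are congruent, then they need not be enlarged. This was proved by Danzer~\cite{danzer} in the plane, by Holmsen, Katchalski and Lewis~\cite{hkl} in $\R^3$, and finally in all dimensions.

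\begin{theorem}[Cheong, Goaoc, Holmsen and Petitjean \cite{cghp}]\label{thm:cghp}
The families of pairwise disjoint unit balls in $\R^d$ have Helly number at most $4d-1$ for line transversals.
\end{theorem}

For $k$-flats, the standard substitute for disjointness is the following. A family is \emph{$(k-1)$-separated} if no $k+1$ of its members have a $(k-1)$-transversal. Much less is known in this setting. Aronov, Goodman, Pollack and Wenger~\cite{agpw1} showed that the Helly number for hyperplane transversals to $(d-2)$-separated unit balls, if it exists, is at least $d+3$. In~\cite{agpw2} they proved a Helly theorem for hyperplanes, with the number $2d+2$, for sufficiently large families that are separated with a margin proportional to the largest diameter in the family. For intermediate $k$ there is a theorem of Aronov, Goodman and Pollack~\cite{agp} about unbounded infinite families. We know of no earlier Helly theorem for finite families of balls with $1<k<d-1$.

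We decide which of Theorems~\ref{thm:hg} and~\ref{thm:cghp} extends to $k$-flats. The first one does, and we find the exact Helly number.

\begin{theorem}\label{thm:main}
Let $1\le k\le d-1$, and let $\F$ be a finite family of balls of arbitrary radii in $\R^d$ such that $2\F$ is $(k-1)$-separated. If every subfamily of size at most $(k+1)(d-k)+1$ has a $k$-transversal, then so does $\F$. For $k\le d-2$ it is enough to assume that $\sqrt2\F$ is $(k-1)$-separated.

For every $\lambda$, the number $(k+1)(d-k)+1$ is best possible already for congruent balls such that $\lambda\F$ is $(k-1)$-separated.
\end{theorem}

The second one does not extend to any $k\ge2$. The first case is that of planes meeting unit balls in $\R^3$, no three of which are met by a line.

\begin{theorem}\label{thm:nohelly}
Let $2\le k\le d-1$. For every $h$ and $\lambda\ge1$ there is a finite $(k-1)$-separated family $\F$ of unit balls in $\R^d$ that has no $k$-transversal, although any $h$ of its members have one. Moreover, no $k+2$ members of $\lambda\F$ have a $(k-1)$-transversal.
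\end{theorem}

By the last sentence, Theorem~\ref{thm:main} also fails for $k\ge2$ if a $(k-1)$-flat is allowed to meet just one more of the enlarged balls, however much they are enlarged.

Next we ask which shapes can replace the balls. For hyperplanes all convex shapes can, and any enlargement factor larger than $1$ gives a finite Helly number. In contrast to~\cite{agpw2}, each set is enlarged only in proportion to its own size.

\begin{theorem}\label{thm:hyper}
Let $d\ge2$ and $\lambda>1$. Consider the finite families of nonempty compact convex sets $K_i\subset\R^d$ for which there are balls $B_i\supseteq K_i$ such that the balls $\lambda B_i$ are $(d-2)$-separated. Their Helly number for hyperplane transversals is finite, and it is $O_d((\lambda-1)^{-(d-1)/2})$ as $\lambda\to1$. It equals $d+1$ if and only if $\lambda\ge2$.
\end{theorem}

For $k\le d-2$ the shapes matter. In Section~\ref{sec:round} we prove the Helly theorem for convex bodies of positive curvature, together with a colorful variant and a fractional variant in which $\beta\to1$ as $\alpha\to1$. Holmsen and Matou\v sek~\cite{hm} showed that there is no Helly number for lines and disjoint translates of convex bodies in $\R^3$. We complement this by showing that no amount of separation makes the fatness assumption of Theorem~\ref{thm:jp} sufficient.

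\begin{theorem}\label{thm:fat}
Let $1\le k\le d-2$. For every $h$ and $\lambda$ there are finitely many unit balls $B_i$ and convex bodies $B_i\subseteq K_i\subseteq5B_i$ in $\R^d$ such that the balls $\lambda B_i$ are $(k-1)$-separated and any $h$ of the $K_i$ have a $k$-transversal, but the whole family has none.
\end{theorem}

The known results on lines and balls rely largely on convexity properties of the set of directions of transversals, see~\cite{bgp,cghp,hkl}. We use a different observation, proved in Section~\ref{sec:equilibrium}. If a $k$-flat is held in equilibrium by sufficiently separated tangent balls, then it is the unique weighted least squares fit to their centers. This turns a local condition into a global one, and it determines the topology of the space of transversals. Hyperplanes are treated in Section~\ref{sec:hyper}, and all the constructions are in Section~\ref{sec:lower}.

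\section{Helly theorems for round sets}\label{sec:round}

Throughout, $D=(k+1)(d-k)$ is the dimension of the manifold of $k$-flats of $\R^d$. This manifold is connected and not compact, and the flats meeting a given compact set form a compact subset of it. In particular, if finitely many compact sets have no $k$-transversal, then neither do their sufficiently small neighborhoods. For a $k$-flat $L$, let $L^\perp$ be the space of vectors orthogonal to it. The flats near $L$ are the graphs $\{x+\Delta(x):x\in L\}$ of affine maps $\Delta\colon L\to L^\perp$, and we use $\Delta$ as a local coordinate.

A convex body $K$ is \emph{$R$-round} if $K\subseteq B(x+Ru,R)$ for every boundary point $x$ of $K$ and every inner unit normal $u$ at $x$. By Blaschke's rolling theorem, every body with a $C^2$ boundary of positive curvature is $R$-round for some $R$. For an $R$-round body put
\[
K^\sharp=\bigcup\{B(c,\sqrt2R): K\subseteq B(c,R)\}.
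\]
This is a compact convex set that contains $K$ and lies within distance $(1+\sqrt2)R$ of it. If $K$ is a ball of radius $R$, then $K^\sharp=\sqrt2K$. Hence the following theorem contains the upper bound of Theorem~\ref{thm:main} for $k\le d-2$.

\begin{theorem}\label{thm:round}
Let $1\le k\le d-2$. Let $\F$ be a finite family of convex bodies in $\R^d$ such that each $K\in\F$ is $R_K$-round and the corresponding sets $K^\sharp$ are $(k-1)$-separated.
\begin{enumerate}
\item[(i)] If every subfamily of size at most $D+1$ has a $k$-transversal, then so does $\F$.
\item[(ii)] If $\F$ is partitioned into $D+1$ nonempty classes and every selection of one body from each class has a $k$-transversal, then one of the classes has a $k$-transversal.
\item[(iii)] If $|\F|\ge D+1$ and at least $\alpha\binom{|\F|}{D+1}$ of the $(D+1)$-tuples have $k$-transversals, then some $k$-flat meets at least $(1-(1-\alpha)^{1/(D+1)})|\F|$ members of $\F$.
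\end{enumerate}
\end{theorem}

We may assume that $|\F|\ge k+1$. Then separation means that points chosen from at most $k+1$ different sets $K^\sharp$ are always affinely independent. The geometric core of the proof is the next statement, which is proved in Section~\ref{sec:equilibrium}.

\begin{claim}\label{cl:key}
Let $L$ be a $k$-flat. Let $B_i=B(x_i+r_iu_i,r_i)$, $i\in I$, be a finite nonempty family of balls, where $x_i\in L$ and $u_i\in L^\perp$ is a unit vector. Suppose that there are $\mu_i>0$ with
\begin{equation}\label{eq:equilibrium}
\sum_{i\in I}\mu_i\ip{u_i}{\Delta(x_i)}=0\quad\text{for every affine map }\Delta\colon L\to L^\perp,
\end{equation}
and that points chosen from at most $k+1$ different balls $\sqrt2B_i$ are always affinely independent. Then $L$ is the only $k$-transversal of the balls $B_i$.
\end{claim}

We first reduce Theorem~\ref{thm:round} to smooth bodies. The $\varepsilon$-neighborhood of an $R$-round body $K$ is $(R+\varepsilon)$-round and has a $C^1$ boundary, and passing to it replaces $K^\sharp$ by its $\sqrt2\varepsilon$-neighborhood. For small $\varepsilon$ the separation is preserved. Also, a subfamily has a $k$-transversal if and only if the interiors of the $\varepsilon$-neighborhoods of its members have one. So from now on we assume that the bodies have $C^1$ boundaries, and we study the open sets
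\[
U_\G=\{L: L\text{ is a $k$-flat meeting the interior of every }K\in\G\}
\]
for nonempty $\G\subseteq\F$. Homology is taken with rational coefficients.

\begin{claim}\label{cl:topology}
If $|\G|\ge k+1$, then $U_\G$ is empty or contractible. If $|\G|\le k$, then $U_\G$ is connected and $H_q(U_\G)=0$ for $q>(k+1-|\G|)(d-k)$.
\end{claim}

\begin{proof}
We shrink the bodies, as is customary in this area (see~\cite{cghp,hkl}), and apply Morse theory to the shrinking ratio. For each $K\in\G$ fix an interior point $o_K$, and define
\[
K^t=o_K+t(K-o_K),\qquad \gamma_K(x)=\min\{t\ge0:x\in K^t\},\qquad f_K(L)=\min_{x\in L}\gamma_K(x)^2.
\]
The function $\gamma_K^2$ is $C^1$. As $K$ is strictly convex, the minimum defining $f_K(L)$ is attained at a unique point $x_K$, which depends continuously on $L$. By the envelope theorem, $f_K$ is $C^1$, and its differential at $L$ is
\[
\Delta\mapsto\ip{\nabla\gamma_K^2(x_K)}{\Delta(x_K)}.
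\]
If $f_K(L)=t^2>0$, then this gradient is a negative multiple of the inner unit normal $u_K$ of $K^t$ at $x_K$, and $u_K\in L^\perp$.

Let $f=\max_{K\in\G}f_K$. The sets $\{f\le a\}$ are compact, and $U_\G=\{f<1\}$. Assume that $U_\G\ne\emptyset$. We say that $K$ is \emph{active} at $L$ if $f_K(L)=f(L)$, and that $L$ is \emph{critical} if some convex combination of the differentials of the active functions is zero. If $L$ is not critical, then there is a tangent vector at $L$ on which all these differentials are negative.

Suppose that $L$ is critical and $f(L)=t^2$ with $0<t<1$. Then \eqref{eq:equilibrium} holds for the points $x_K$ and normals $u_K$ of some of the active bodies. By roundness, the ball $B_K=B(x_K+tR_Ku_K,tR_K)$ contains $K^t$. It is the image of a ball of radius $R_K$ containing $K$ under the homothety with center $o_K$ and ratio $t$. Therefore
\[
\sqrt2B_K\subseteq o_K+t(K^\sharp-o_K)\subseteq K^\sharp .
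\]
By Claim~\ref{cl:key}, $L$ is the only flat with $f\le t^2$.

It follows that every critical flat in $U_\G$ belongs to the set $Z$ of global minimizers of $f$. If $\min f>0$, then $Z$ is a single flat, because minimizers are critical. If $\min f=0$, then $Z$ consists of the flats through all the points $o_K$. Thus $Z$ is a single flat when $|\G|\ge k+1$. When $|\G|\le k$, it is a Grassmannian, which is a compact connected submanifold of dimension $(k+1-|\G|)(d-k)$.

Let $N\subseteq U_\G$ be a tubular neighborhood of $Z$. We show that every compact set $C\subset U_\G$ can be deformed into $N$ within $U_\G$. Choose $\min f<a<b<1$ such that $\{f\le a\}\subseteq N$ and $C\subseteq\{f\le b\}$. The compact set $S=\{a\le f\le b\}$ contains no critical flat. So every $L\in S$ has a neighborhood with a smooth vector field along which the functions active at $L$ have negative derivative, and in which no other function is active. Adding finitely many of these fields, multiplied by nonnegative bump functions, gives a compactly supported field $X$ with the following property. Wherever $K$ is active we have $df_K(X)\le0$, and on $S$ we even have $df_K(X)\le-c$ for a constant $c>0$. Hence $f$ does not increase along the flow of $X$, and the flow takes $C$ into $\{f\le a\}$ in finite time.

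Consequently $H_q(Z)\to H_q(U_\G)$ is surjective for every $q$. If $Z$ is a point, then all homotopy groups of the manifold $U_\G$ vanish, so it is contractible.
\end{proof}

A simplicial complex is \emph{$D$-Leray} if all its induced subcomplexes have vanishing homology in every dimension $j\ge D$. We need two facts about such a complex on $n\ge D+1$ vertices. First, if the vertices are split into $D+1$ nonempty classes and every colorful selection is a face, then one of the classes is a face (Kalai and Meshulam~\cite{km}). Second, if at least $\alpha\binom n{D+1}$ of the $(D+1)$-sets are faces, then some face has at least $(1-(1-\alpha)^{1/(D+1)})n$ vertices (see Alon, Kalai, Matou\v sek and Meshulam~\cite{akmm}).

The use of a topological Helly theorem for transversals goes back to Gr\"unbaum~\cite{grunbaum}. Small subfamilies have nontrivial homology, and we handle them in the manner of Colin de Verdi\`ere, Ginot and Goaoc~\cite{cgg}.

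\begin{proof}[Proof of Theorem~\ref{thm:round}]
We show that the nerve of the sets $U_{\{K\}}$, $K\in\F$, is $D$-Leray. Let $\mathcal N$ be the subcomplex induced by $\F'\subseteq\F$, and let $W=\bigcup_{K\in\F'}U_{\{K\}}$. Consider the Mayer--Vietoris spectral sequence
\[
E^1_{p,q}=\bigoplus_{\G\subseteq\F',\ |\G|=p+1}H_q(U_\G)\ \Longrightarrow\ H_{p+q}(W).
\]
Every nonempty $U_\G$ is connected, so $E^2_{j,0}=H_j(\mathcal N)$. By Claim~\ref{cl:topology}, a term $E^1_{p,q}$ with $q\ge1$ can be nonzero only if
\[
p+q\le p+(k-p)(d-k)\le k(d-k)\le D-2,
\]
where the last step uses $d-k\ge2$. Let $j\ge D$. From the second page on, the differentials leaving position $(j,0)$ end in terms with $q\ge1$ and $p+q=j-1$, so they vanish. Thus $H_j(\mathcal N)=E^\infty_{j,0}$ is a quotient of $H_j(W)$. The latter is zero, since $W$ is an open subset of a connected noncompact $D$-manifold.

Parts (ii) and (iii) now follow from the two facts above. For (i), the nerve of a minimal subfamily without a $k$-transversal is the boundary of a simplex. If this subfamily has $m$ members, then its nerve is an $(m-2)$-sphere, so $m-2\le D-1$.
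\end{proof}

\section{Flats held in equilibrium by balls}\label{sec:equilibrium}

Here we prove the statement on which the previous section was built. One can think of $\mu_iu_i$ as a force acting on $L$ at $x_i$, and then \eqref{eq:equilibrium} says that the total force and the total torque are zero.

\begin{proof}[Proof of Claim~\ref{cl:key}]
Let $c_i=x_i+r_iu_i$ and $w_i=\mu_i/r_i$. We show that $L$ is the unique minimizer of
\[
\Phi(L')=\sum_i w_i\dist(c_i,L')^2
\]
among all $k$-flats $L'$. This is enough, as every transversal $L'$ satisfies $\Phi(L')\le\sum w_ir_i^2=\Phi(L)$.

Choose the origin so that $\sum w_ix_i=0$. Then $L$ is a linear subspace, and \eqref{eq:equilibrium} states that $\sum\mu_iu_i=0$ and $\sum\mu_iu_ix_i^T=0$. Hence $\sum w_ic_i=0$, and
\[
G:=\sum_iw_ic_ic_i^T=P+Q,\quad\text{where}\quad P=\sum_i\frac{\mu_i}{r_i}x_ix_i^T,\quad Q=\sum_i\mu_ir_iu_iu_i^T.
\]
So $G$ preserves $L$ and $L^\perp$, and acts on them as $P$ and $Q$, respectively. Let $\kappa>0$ be the largest eigenvalue of $Q$, with unit eigenvector $g\in L^\perp$. The main point is that
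\begin{equation}\label{eq:gap}
\theta^TP\theta>\kappa\qquad\text{for every unit vector }\theta\in L.
\end{equation}

Fix $\theta$, and put $\nu_i=\mu_i\ip g{u_i}$ and $z_i=x_i-\ip\theta{x_i}\theta$. The points $z_i$ lie in a space of dimension $k-1$. The vector $\nu$ is nonzero, and it satisfies $\sum\nu_i=0$ and $\sum\nu_iz_i=0$. Consider all $\xi\in\R^I$ such that $\sum\xi_i=0$, $\sum\xi_iz_i=0$, and each $\xi_i$ is either zero or has the sign of $\nu_i$. They form a pointed polyhedral cone, cut out of an orthant by $k$ linear equations. Its extreme rays therefore have at most $k+1$ nonzero coordinates. Write $\nu=\sum_s\xi^s$ as a sum of nonzero vectors on extreme rays. There is no cancellation, so $|\nu_i|=\sum_s|\xi^s_i|$ for every $i$.

Let $\xi$ be one of the summands, and put $m=\sum|\xi_i|r_i$ and $v=\sum\xi_ic_i$. The points
\[
y_i=c_i-\operatorname{sign}(\xi_i)\,r_i\,v/m\qquad(\xi_i\ne0)
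\]
satisfy $\sum\xi_iy_i=0$, so they are affinely dependent. There are at most $k+1$ of them, and if $|v|\le\sqrt2m$, then $y_i\in\sqrt2B_i$. This is excluded, so $|v|>\sqrt2m$. On the other hand,
\[
v=\Bigl(\sum_i\xi_i\ip\theta{x_i}\Bigr)\theta+\sum_i\xi_ir_iu_i .
\]
The two terms are orthogonal, and the second has length at most $m$. So the first has length greater than $m$, which gives $\sum|\xi_i||\ip\theta{x_i}|>\sum|\xi_i|r_i$. We add these inequalities over all summands and use the Cauchy--Schwarz inequality:
\[
\kappa=\sum_i\mu_ir_i\ip g{u_i}^2\le\sum_i|\nu_i|r_i<\sum_i\mu_i|\ip g{u_i}||\ip\theta{x_i}|\le\sqrt{\kappa\cdot\theta^TP\theta}.
\]
This proves \eqref{eq:gap}.

Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $G$, with eigenvalues $\kappa_1\ge\dots\ge\kappa_d$. By \eqref{eq:gap}, we have $\kappa_k>\kappa_{k+1}$, and $L$ is spanned by $e_1,\dots,e_k$. Write an arbitrary $k$-flat as $L'=a+V$, where $V$ is a linear subspace and $a\perp V$. If $\Pi$ is the orthogonal projection to $V$, then
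\[
\Phi(L')=\operatorname{tr}G-\sum_{j=1}^d\kappa_j|\Pi e_j|^2+|a|^2\sum_iw_i .
\]
The numbers $|\Pi e_j|^2$ lie in $[0,1]$ and add up to $k$. Thus $\Phi(L')$ is minimal only if $V=L$ and $a=0$.
\end{proof}

\section{Hyperplane transversals}\label{sec:hyper}

We now prove the upper bounds in Theorem~\ref{thm:hyper}, which include the upper bound of Theorem~\ref{thm:main} for $k=d-1$. We follow the classical route from nearly parallel transversals to a consistent order type, and then apply the following generalization of Hadwiger's transversal theorem.

\begin{theorem}[Goodman and Pollack \cite{gp}, Pollack and Wenger \cite{pw}]\label{thm:gpw}
Let $K_1,\dots,K_m$ be nonempty compact convex sets in $\R^d$, and let $p_1,\dots,p_m\in\R^{d-1}$. Suppose that for all disjoint $A,A'\subseteq[m]$ with $|A|+|A'|\le d+1$,
\[
\conv\{p_i:i\in A\}\cap\conv\{p_i:i\in A'\}\ne\emptyset
\]
implies that the convex hulls of $\bigcup_{i\in A}K_i$ and $\bigcup_{i\in A'}K_i$ intersect. Then the sets $K_i$ have a hyperplane transversal.
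\end{theorem}

Let $K_1,\dots,K_m$ be a family as in Theorem~\ref{thm:hyper}, with $B_i=B(c_i,r_i)$. Suppose that it is minimal without a hyperplane transversal, and that $m\ge d+2$. For each $j$ choose a hyperplane $H_j$ meeting all $K_i$ with $i\ne j$. Write $H_j=\{h_j=0\}$, where $h_j$ is an affine function whose gradient $n_j$ is a unit vector.

\begin{claim}\label{cl:parallel}
However the signs of the $h_j$ are chosen, there is no set $J$ of $d+2$ indices such that $\ip{n_j}{n_l}\ge\lambda^{-2}$ for all $j,l\in J$.
\end{claim}

\begin{proof}
Suppose that $J$ is such a set. Let $g=\sum_{j\in J\setminus\{i\}}a_jh_j$, where the $a_j$ are nonnegative and not all zero. Then $|\nabla g|\ge\lambda^{-1}\sum a_j$ and $|g(c_i)|\le r_i\sum a_j$. Hence
\begin{equation}\label{eq:foot}
\text{the orthogonal projection of $c_i$ to $\{g=0\}$ lies in $\lambda B_i$.}
\end{equation}
The $d+2$ functions $h_j$, $j\in J$, are linearly dependent. Both signs occur in a dependence, because positive combinations have nonzero gradient. As in Radon's proof of Helly's theorem, we obtain a function $h$ that is a positive combination of the $h_j$ in two ways with disjoint supports. For every $i\in[m]$ one of the two ways avoids $i$. So by \eqref{eq:foot}, the projection $p_i$ of $c_i$ to the hyperplane $\{h=0\}$ lies in $\lambda B_i$.

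We check the hypothesis of Theorem~\ref{thm:gpw} for these points. Any $d$ of them are affinely independent, so we only need to consider the Radon partition $A\cup A'$ of $d+1$ of them. Choose $j\in J\setminus(A\cup A')$. As $t$ goes from $0$ to $1$, follow the projections of the points $c_i$, $i\in A\cup A'$, to the hyperplane $\{(1-t)h+th_j=0\}$. Then move the $i$th point along a segment to a point of $K_i\cap H_j$. By \eqref{eq:foot} and convexity, the $i$th point stays in $\lambda B_i$ throughout. At every moment the $d+1$ points lie in a hyperplane, and any $d$ of them are affinely independent. Their affine dependence is therefore unique up to scaling, varies continuously, and has no zero coefficient. So the Radon partition does not change, and the convex hulls of $\bigcup_{i\in A}K_i$ and $\bigcup_{i\in A'}K_i$ intersect. Theorem~\ref{thm:gpw} gives a transversal of the whole family, a contradiction.
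\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:hyper}]
Cover the unit sphere by $N$ sets of angular diameter at most $\arccos\lambda^{-2}$. By Claim~\ref{cl:parallel}, $m\le(d+1)N$, and we can take $N=O_d((\lambda-1)^{-(d-1)/2})$ as $\lambda\to1$.

Now let $\lambda\ge2$, and suppose that $|\ip{n_j}{n_l}|\le1/2$ for some $j,l$. A point within distance $r$ of both $H_j$ and $H_l$ is within distance
\[
r\sqrt{2/(1-|\ip{n_j}{n_l}|)}\le2r
\]
of the $(d-2)$-flat $H_j\cap H_l$. So this flat meets at least $m-2\ge d$ of the balls $2B_i$, contrary to separation. Thus $|\ip{n_j}{n_l}|>1/2$ for all $j,l$. Choose the signs so that $\ip{n_1}{n_j}>1/2$ for all $j$. Any two normals then make an angle smaller than $2\pi/3$, so in fact $\ip{n_j}{n_l}>1/2$ for all $j,l$. This contradicts Claim~\ref{cl:parallel}. Hence no minimal family has more than $d+1$ members.
\end{proof}

\section{Lower bounds}\label{sec:lower}

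Call a finite family of convex bodies an \emph{$h$-obstruction for $k$-flats} if it has no $k$-transversal, while the interiors of any $h$ or fewer of its members have one. We begin with the optimality of $D+1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We may assume that $\lambda\ge2$. Let $L$ be a $k$-dimensional linear subspace, and let $e_1,\dots,e_{d-k}$ be an orthonormal basis of $L^\perp$. Choose $d-k$ simplices in $L$, with vertices $x_{j,0},\dots,x_{j,k}$, and a point $x_0$ interior to all of them. Do this so that any $k+1$ of these $D+1$ points are affinely independent. Let $\F$ consist of the unit balls centered at the points $x_{j,i}+e_j$ and at $x_0+u_0$, where $u_0=-(e_1+\dots+e_{d-k})/\sqrt{d-k}$. If the configuration in $L$ is first scaled by a large factor, then $\lambda\F$ is $(k-1)$-separated.

Condition \eqref{eq:equilibrium} holds if the weights at the vertices are the barycentric coordinates of $x_0$, and the weight at $x_0$ is $\sqrt{d-k}$. By Claim~\ref{cl:key}, $L$ is the only transversal, and it misses the interiors of the balls.

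The $D$ functionals $\Delta\mapsto\ip{e_j}{\Delta(x_{j,i})}$ are linearly independent, and all coefficients in \eqref{eq:equilibrium} are nonzero. So any $D$ of the $D+1$ functionals in \eqref{eq:equilibrium} are independent, and they are all positive at some $\Delta$. For small $t>0$, the graph of $t\Delta$ meets the interiors of the corresponding $D$ balls. Shrinking all the balls slightly gives a $D$-obstruction.
\end{proof}

The other examples are built in dimension two or three and then lifted. Let $\pi\colon\R^{d+1}\to\R^d$ be the projection along the last basis vector $e$.

\begin{claim}\label{cl:lift}
Let $K_1,\dots,K_{n+1}$ be convex bodies in $\R^{d+1}$. If each $y_m$ is sufficiently large in terms of $y_1,\dots,y_{m-1}$, then the following hold for every $0\le j<d$ and every $J\subseteq[n+1]$ with $|J|\ge2$, where $J^-=J\setminus\{\max J\}$.
\begin{enumerate}
\item[(a)] If the sets $\pi K_i$, $i\in J^-$, have no $j$-transversal, then the sets $K_i+y_ie$, $i\in J$, have no $(j+1)$-transversal.
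\item[(b)] If the interiors of the sets $\pi K_i$, $i\in J^-$, have a $j$-transversal, then the interiors of the sets $K_i+y_ie$, $i\in J$, have a $(j+1)$-transversal.
\end{enumerate}
\end{claim}

\begin{proof}
Let $m=\max J$, fix $y_1,\dots,y_{m-1}$, and let $y_m\to\infty$. If (a) fails for arbitrarily large $y_m$, then a subsequence of the transversals converges. The limit is a $(j+1)$-flat parallel to $e$ that meets $K_i+y_ie$ for all $i\in J^-$. Its projection contradicts the assumption.

For (b), let $L$ be the given transversal. Then $\pi^{-1}L$ meets the interior of $K_i+y_ie$ for all $i\in J^-$. Fix $a\in\pi^{-1}L$ and an interior point $b$ of $K_m$. The direction of $b+y_me-a$ tends to $e$. So a rotation about $a$ that tends to the identity makes $\pi^{-1}L$ pass through $b+y_me$, and for large $y_m$ the rotated flat still meets the other interiors.
\end{proof}

In our examples each body $K\subset\R^d$ contains a distinguished ball $B_K$, which is $K$ itself if $K$ is a ball. Let $\tilde K\subset\R^{d+1}$ be the convex hull of $K$ and the $(d+1)$-dimensional ball with the same center and radius as $B_K$. This ball is the distinguished ball of $\tilde K$. We have $\pi\tilde K=K$, and interior points of $K$ are interior points of $\tilde K$. Balls remain balls of the same radius, and the relation $K\subseteq5B_K$ is preserved. An $h$-obstruction $K_1,\dots,K_n$ for $k$-flats can now be lifted in two ways.

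\smallskip
\textbf{Horizontal lift.} The bodies $\tilde K_i$ form an $h$-obstruction for $k$-flats in $\R^{d+1}$. If no $p$ of the balls $\lambda B_{K_i}$ have a $(k-1)$-transversal, then the same holds after the lift. The reason is that a transversal projects to a transversal of at most the same dimension.

\smallskip
\textbf{Vertical lift.} Put $K_{n+1}=K_n$. Apply Claim~\ref{cl:lift} to the bodies $\tilde K_i$ and, with the same $y_i$, to their distinguished balls enlarged by any finite number of factors $\lambda$. We get an $(h+1)$-obstruction for $(k+1)$-flats in $\R^{d+1}$. If no $p$ of the balls $\lambda B_{K_i}$ have a $(k-1)$-transversal, then no $p+1$ of the new enlarged balls have a $k$-transversal.

\smallskip
Thus it suffices to prove Theorem~\ref{thm:nohelly} for planes in $\R^3$, Theorem~\ref{thm:fat} for lines in $\R^3$, and the necessity of $\lambda\ge2$ in Theorem~\ref{thm:hyper} for lines in $\R^2$.

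\begin{proof}[Proof of Theorem~\ref{thm:nohelly}]
Two balls $A,A'$ determine a circular cone of common tangent planes. We place the other balls just outside this cone, so that each of them rules out an interval of these planes.

Let $A$ and $A'$ be the unit balls centered at $(0,0,0)$ and $(0,0,4)$. Put $m=h+1$ and $b=\sqrt3/2$. Let $t\ge2$ be large in terms of $\lambda$, and then let $\delta>0$ be small. Define
\[
\begin{array}{llll}
\psi_0=\delta/2-\pi/3, & \delta_0=\pi/3, & t_0=t, &\\[2pt]
\psi_i=i\delta, & \delta_i=2\delta/3, & t_i=i\delta^{-3/2} & (1\le i\le m),\\[2pt]
\psi_{m+1}=m\delta+\delta/2+\pi/3,\quad & \delta_{m+1}=\pi/3,\quad & t_{m+1}=t. &
\end{array}
\]
For $0\le i\le m+1$, let $B_i$ be the unit ball centered at
\[
c_i=t_i\Bigl(\frac{\cos\psi_i}{b\cos\delta_i},\ \frac{\sin\psi_i}{b\cos\delta_i},\ 2\Bigr).
\]

\textbf{There is no transversal.} Let $H=\{x:\ip nx=s\}$ be a plane meeting $A$ and $A'$, where $|n|=1$. Then $|s|\le1$ and $|4n_3-s|\le1$, so $|n_3|\le1/2$. Hence $n=(b'\cos\varphi,b'\sin\varphi,n_3)$ for some $b'\ge b$ and some angle $\varphi$. If $|\varphi-\psi_i|<\delta_i$, then
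\begin{equation}\label{eq:block}
\ip n{c_i}-s>t_i(1+2n_3)-s\ge2+4n_3-s\ge1,
\end{equation}
so $H$ misses $B_i$. The union of the intervals $(\psi_i-\delta_i,\psi_i+\delta_i)$ is an interval longer than $\pi$. After replacing $(n,s)$ by $(-n,-s)$ if necessary, \eqref{eq:block} therefore applies for some $i$.

\smallskip
\textbf{Any $h$ balls have a transversal.} They omit some $B_j$ with $1\le j\le m$. Take $n=(b\cos\psi_j,b\sin\psi_j,-1/2)$ and $s=-1$. This plane touches $A$ and $A'$, and
\[
\ip n{c_i}-s=1-t_i\Bigl(1-\frac{\cos(\psi_j-\psi_i)}{\cos\delta_i}\Bigr).
\]
For $i\ne j$ the expression in parentheses is positive. It is $O(\delta^2)$ for $1\le i\le m$, and $O(\delta)$ for $i\in\{0,m+1\}$. So the right side lies in $(0,1)$ for small $\delta$, and the plane meets $B_i$.

\smallskip
\textbf{Separation.} Call $B_1,\dots,B_m$ \emph{far}, and the other four balls \emph{near}. The near balls stay in a bounded region as $\delta\to0$. We first show that if a line meets three of the $\lambda$-enlarged balls, then $\lambda A$ and $\lambda A'$ are among them.

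Consider the linear map $(x,y,z)\mapsto(b\delta^{1/2}y,\delta^{3/2}z/2)$. As $\delta\to0$, the image of the far ball $\lambda B_i$ shrinks to the point $(i^2,i)$, and the images of the enlarged near balls shrink to $(0,0)$. No three distinct points of a parabola are collinear, so the triple contains at most one far ball.

The projections of $c_0$ and $c_{m+1}$ to the $xy$-plane tend to $(t/b,-2t)$ and $(t/b,2t)$, while the centers of $A$ and $A'$ project to the origin. For large $t$, no line meets three disks of radius $\lambda+1$ around these points. So a triple of near balls must contain $A$ and $A'$. Finally, a line meeting an enlarged near ball and an enlarged far ball has a unit direction vector with $y$-coordinate $O(\delta)$. It cannot meet two enlarged near balls whose centers differ by more than $2\lambda+1$ in the $y$-coordinate. This again leaves only the pair $A,A'$.

Every set of four balls contains a triple without $A$. Hence no line meets four of the enlarged balls. It remains to show that no line meets $A$, $A'$ and $B_i$ themselves. Such a line would lie in a plane whose normal is orthogonal to $(-\sin\psi_i,\cos\psi_i,0)$. For this plane we can take $\varphi=\psi_i$, so it misses $B_i$ by \eqref{eq:block}, a contradiction.

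Increasing all radii by the same small amount and rescaling gives an $h$-obstruction of unit balls with the same two separation properties. Now $k-2$ vertical lifts and $d-k-1$ horizontal lifts finish the proof.
\end{proof}

The next construction uses a ruled hyperbolic paraboloid, a standard source of counterexamples for lines in space (compare~\cite{akmm,hm}).

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Let $n=\max(h+1,4)$. Cover $[0,1]$ by open intervals $I_1,\dots,I_n$ so that each of them contains a point of $[0,1]$ that lies in no other. Put $a_i=i(2\lambda+10)$, $\sigma_i=(-1)^i$, and $q(x,y,z)=z-\varepsilon xy$ with a small $\varepsilon>0$. Let $B_i$ be the unit ball centered at $(a_i,0,3\sigma_i)$, and let $K_i=\conv(B_i\cup\Gamma_i)$, where
\[
\Gamma_i=\{(a_i+\sigma_iw,\ w,\ \varepsilon(a_i+\sigma_iw)w):w\in[0,1]\setminus I_i\}.
\]
The balls $\lambda B_i$ are disjoint, and $K_i\subseteq4B_i$ for small $\varepsilon$.

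On the plane $x=a_i+\sigma_iy$ we have $\sigma_iq=\sigma_iz-\varepsilon\sigma_ia_iy-\varepsilon y^2$. By concavity, $\sigma_iq\ge0$ on $\conv\Gamma_i$, with equality only on $\Gamma_i$. Along any segment from $\conv\Gamma_i$ to $B_i$, parametrized by $[0,1]$, the derivative of $\sigma_iq$ is at least $2-O(\varepsilon)>0$. So $\sigma_iq\ge0$ on all of $K_i$, with equality only on $\Gamma_i$.

A line meeting every $K_i$ can be parametrized by $x$, and $q$ restricts to it as a polynomial of degree at most two. This polynomial weakly alternates in sign at four points, so it is zero. Hence $y$ has a constant value $w$ on the line, and the line meets every $\Gamma_i$. This is impossible, as the intervals cover $[0,1]$. On the other hand, if $w\in[0,1]$ lies only in $I_j$, then the line $\{(x,w,\varepsilon xw):x\in\R\}$ meets every $K_i$ with $i\ne j$. Small neighborhoods of the $K_i$ thus form an $h$-obstruction. We apply $k-1$ vertical lifts and $d-k-2$ horizontal lifts.
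\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:hyper}]
The Helly number is at least $d+1$ by Theorem~\ref{thm:main}. Let $\lambda<2$, and choose $s$ with $1/2<s<\min(1/\lambda,\sqrt3/2)$. For $i=1,2,3$, let $B_i\subset\R^2$ be the disk with center $t_i(\cos\frac{i\pi}3,\sin\frac{i\pi}3)$ and radius $st_i$, where $t_1=1$ and the ratios $t_2/t_1$ and $t_3/t_2$ are large. As $\lambda s<1$, the disks $\lambda B_i$ are disjoint and miss the origin.

A line through the origin meets $B_i$ if and only if its direction is within $\arcsin s$ of $i\pi/3$ modulo $\pi$. Since $\pi/6<\arcsin s<\pi/3$, such a line can meet the interiors of any two of the disks, but it cannot meet all three disks. The line bisecting the directions of $B_2$ and $B_3$, translated to the center of $B_1$, meets the interiors of all three. Together with a tiny disk around the origin, we get a $3$-obstruction whose $\lambda$-enlargements are disjoint. After $d-2$ vertical lifts it becomes a $(d+1)$-obstruction for hyperplanes in $\R^d$.
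\end{proof}

For hyperplanes in dimension at least three, Theorems~\ref{thm:nohelly} and~\ref{thm:hyper} show that balls with $\lambda\F$ separated have a finite Helly number exactly when $\lambda>1$. For $2\le k\le d-2$, we have shown that the Helly number is infinite for $\lambda=1$ and equals $D+1$ for $\lambda\ge\sqrt2$. Our proof of \eqref{eq:gap} does not cover the values in between, and we leave them open.

\begin{conjecture}
For all $2\le k\le d-2$ and $\lambda>1$, the families $\F$ of balls in $\R^d$ for which $\lambda\F$ is $(k-1)$-separated have a finite Helly number for $k$-transversals.
\end{conjecture}

\end{document}
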